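\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bD}{\mathbf D}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
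\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\begin{document}

\title{Sylow subalgebras, Hecke algebras, and finitely generated cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a local self-injective subalgebra a Sylow subalgebra if the ambient algebra is free and separable over it. We prove that every Iwahori--Hecke algebra of a finite Coxeter group, with arbitrary invertible parameters and in any characteristic, has a Sylow subalgebra after passing to matrices. This gives an existence theorem for the Sylow theory asked for by Lai, Nakano and Xiang, and it provides rank varieties for all these algebras at roots of unity.

The result comes from a structure theorem for arbitrary self-injective algebras $A$. In characteristic $p$, the algebra $A$ has finitely generated cohomology if and only if some $M_N(A)$ has a restricted enveloping algebra as a Sylow subalgebra. In characteristic zero, some $M_N(A)$ has an exterior algebra as a Sylow subalgebra if and only if $A$ has finitely generated cohomology and is defined over a number field.
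\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $K$ have characteristic $p$. Then $KG$ is a free and separable extension of the local algebra $KP$. This is the reason that projectivity, complexity and finite generation of cohomology can all be tested on $P$. Lai, Nakano and Xiang \cite[\S1.1]{LNX} name a Sylow theory for Hecke algebras at roots of unity as an open problem, and give it as a motivation for their quantum wreath products. We consider two problems.
\begin{enumerate}
\item[(A)] Finding, for every Hecke algebra, a local algebra that controls it as $KP$ controls $KG$.
\item[(B)] Characterizing the self-injective algebras that are controlled in this way by a restricted enveloping algebra or an exterior algebra.
\end{enumerate}
Throughout, $K$ is an algebraically closed field. Algebras and modules are finite dimensional, apart from universal enveloping algebras, group algebras of infinite groups, and their completions.

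\subsection{Sylow Subalgebras}
\begin{Def}\label{def:sylow}
A unital subalgebra $D\subseteq A$ is a \emph{Sylow subalgebra} if $D$ is local and self-injective, $A$ is free as a left and as a right $D$-module, and the multiplication $A\otimes_DA\to A$ splits as a map of $A$-bimodules.
\end{Def}
For a $p$-subgroup $P\le G$, the subalgebra $KP\subseteq KG$ is Sylow exactly when $P$ is a Sylow subgroup.

One cannot hope to find the wreath products of Sylow theory inside the Hecke algebra itself. In characteristic $p$, at a root of unity $q\ne1$, every local subalgebra over which $\cH_q(\Sigma_n)$ is free has dimension prime to $p$ (Proposition~\ref{prop:nogo}). The obstruction disappears when the algebra is replaced by a matrix algebra over it, which has the same module category.

\begin{thm}\label{thm:Hecke}
Let $\cH$ be the Hecke algebra over $K$ of a finite Coxeter system $(W,S)$ of rank $r$, with parameters $q_s\in K^\times$. For some $N$, the algebra $M_N(\cH)$ has a Sylow subalgebra $D$. It can be chosen as follows.
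\begin{itemize}
\item[(a)] If $\operatorname{char}K=p>0$, then $D=u(\fg)$ for a $p$-nilpotent restricted Lie algebra $\fg$.
\item[(b)] If $\operatorname{char}K=0$ and the $q_s$ are algebraic, for instance roots of unity, then $D$ is an exterior algebra.
\item[(c)] If $\operatorname{char}K=p$, $W$ is a Weyl group, and all $q_s$ equal $q\in\FF_p\setminus\{0,1\}$, then $D=K[P\times C_p^{\,r}]$. Here $P$ is a Sylow $p$-subgroup of a split Chevalley group of type $W$ over $\FF_\ell$, for any prime $\ell\equiv q\pmod p$.
\end{itemize}
In \textup{(c)}, if $W=\Sigma_n$ and $q$ has order $e$, one may take for $P$ a Sylow $p$-subgroup of $C_p\wr\Sigma_{\lfloor n/e\rfloor}$, which is a product of iterated wreath products.
\end{thm}

\subsection{A Characterization of Finitely Generated Cohomology}
An algebra $A$ satisfies (Fg) if $\HH^*(A)$ is Noetherian and every $\Ext^*_A(U,U')$ is finitely generated over it. This is the hypothesis of the support variety theory in \cite{SS04,EHSST}. The next two theorems solve (B).

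\begin{thm}\label{thm:p}
Let $\operatorname{char}K=p>0$, and let $A$ be self-injective. The following are equivalent:
\begin{itemize}
\item[(a)] $A$ satisfies \textup{(Fg)};
\item[(b)] some $M_N(A)$ has a Sylow subalgebra $u(\fg)$, where $\fg$ is a $p$-nilpotent restricted Lie algebra.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:0}
Let $\operatorname{char}K=0$, and let $A$ be self-injective.
\begin{itemize}
\item[(a)] If $A$ satisfies \textup{(Fg)}, then some $M_N(A)$ has a Sylow subalgebra.
\item[(b)] Some $M_N(A)$ has an exterior algebra as a Sylow subalgebra if and only if $A$ satisfies \textup{(Fg)} and is defined over $\Qb$.
\end{itemize}
\end{thm}

Thus, for self-injective algebras in characteristic $p$, every instance of (Fg) is inherited from a unipotent group scheme of height one. Theorem~\ref{thm:0}(b) has the shape of Belyi's theorem, with the exterior algebra in the role of the projective line. In both settings we obtain rank varieties and a Dade lemma, with no Hopf structure on $A$ (Corollary~\ref{cor:rank}).

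These are existence theorems. The subalgebras are large and not unique, and we prove no conjugacy or minimality statement. We do not know whether a finite $p$-group can always be used in Theorem~\ref{thm:Hecke}(a).

\subsection{Earlier Work}
Vertices of $\cH_q(\Sigma_n)$-modules relative to parabolic subalgebras were studied by Dipper--Du \cite{DD93} and Whitley \cite{Wh}. Wreath products and their Schur algebra covers describe blocks up to derived equivalence, by work of Chuang--Kessar \cite{CK02} and Evseev--Kleshchev \cite{EK18}.

The closest predecessor is Linckelmann's paper \cite{Li11}. In characteristic zero, he compared $\cH_q(\Sigma_n)$ with a parabolic subalgebra by separable equivalence. He deduced (Fg) in type A, and in types B and D under restrictions on $q$. In the same characteristic, the type A cohomology ring was computed in \cite{BEM10} and support varieties were developed in \cite{NX}. The implication (b)$\Rightarrow$(a) in Theorem~\ref{thm:p} follows from \cite{Li11,Be} and \cite{FS97}; our contribution is the converse.

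The main new step is that \emph{every} algebra is a derived retract of a restricted enveloping algebra in characteristic $p$, and of a truncated polynomial algebra over $\Qb$ (Section~\ref{sec:uni}). It uses Auslander's algebra, much as Orlov's realization theorem does \cite{Or16}. It also uses the appearance of the bar complex in the Lie homology of matrices \cite{LQ84}, and a truncation argument as in \cite{Ro08}.

To treat all Hecke algebras we need a supply of Hochschild classes, which we construct in Section~\ref{sec:Hecke}. The construction imitates Venkov's use of Chern classes \cite{Ve59}. It relies on the Coxeter complex (cf.\ \cite{LS05}) and on the Fox--Neuwirth--Fuks cells (cf.\ \cite{KS}).

\subsection{}
Section~\ref{sec:pre} collects the results we quote. Section~\ref{sec:dom} turns derived retracts into Sylow subalgebras, and Section~\ref{sec:uni} constructs the retracts. Theorems~\ref{thm:p} and~\ref{thm:0} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:Hecke} in Section~\ref{sec:Hecke}. Section~\ref{sec:app} contains applications. One cohomology calculation is deferred to Appendix~\ref{sec:purity}.

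\section{Preliminaries}\label{sec:pre}

\subsection{Derived Categories}
Write $\bD(A,B)$ for the derived category of all $(A,B)$-bimodules, and $\bD^b(A,B)$ for the complexes with finite dimensional total cohomology. Tensor products of complexes are derived, and unadorned ones are over the ground field. A complex $Z\in\bD^b(A)$ is perfect if and only if $\Ext^*_A(Z,A/\rad A)$ is finite dimensional. We use the following facts.
\begin{itemize}
\item[(P1)] Suppose $A$ is a bimodule summand of $M\otimes_DM'$, where $M$ and $M'$ are projective on each side. If $D$ satisfies (Fg), then so does $A$ \cite[\S3]{Be}.
\item[(P2)] Restricted enveloping algebras and exterior algebras satisfy (Fg) \cite{FS97,SS04,Be}.
\item[(P3)] For $R$ self-injective, the quotient of $\bD^b(R)$ by the perfect complexes is the stable module category of $R$ \cite{Ri89}.
\item[(P4)] Every algebra has the form $f\Gamma f$, where $f$ is an idempotent in an algebra $\Gamma$ of finite global dimension \cite{Au71}. Over a perfect field, this dimension equals the projective dimension of $\Gamma$ as a bimodule \cite{Ha89}.
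\end{itemize}

\subsection{Parameter Systems}
A class $\zeta\in\HH^{2d}(A)$ is a morphism $A\to A[2d]$ in $\bD^b(A,A)$. Its cone is perfect on each side.

\begin{Def}
A \emph{parameter system} for $A$ is a sequence $\zeta_1,\dots,\zeta_c$ of Hochschild classes of positive even degrees such that
\[
\cone(\zeta_1)\otimes_A\cdots\otimes_A\cone(\zeta_c)\otimes_AU
\]
is perfect for every $U\in\bD^b(A)$.
\end{Def}

\begin{lem}\label{lem:param}
An algebra satisfying \textup{(Fg)} has a parameter system.
\end{lem}
\begin{proof}
Choose classes of positive even degrees such that $\HH^*(A)$ is finite over $K[\zeta_1,\dots,\zeta_c]$, and let $Z$ be the displayed complex. Then $\Ext^*_A(Z,A/\rad A)$ is finitely generated over this ring. By the long exact sequences of the cones, it is killed by a power of each $\zeta_i$. Hence it is finite dimensional.
\end{proof}

\section{Derived Retracts}\label{sec:dom}

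\subsection{The Definition}
\begin{Def}
Write $A\preceq B$ if there are $L\in\bD^b(A,B)$, perfect over $B$, and $L'\in\bD(B,A)$, such that $A$ is a direct summand of $L\otimes_BL'$ in $\bD(A,A)$. Write $A\mid B$ if $L$ can also be chosen perfect over $A$.
\end{Def}
Both relations are transitive, as one sees by tensoring the complexes. Both survive extension of the ground field.

\begin{exa}\label{ex:dom}
(a) If $f\in\Gamma$ is idempotent, then $f\Gamma f\preceq\Gamma$. Take $L=f\Gamma$ and $L'=\Gamma f$.

(b) If $P$ is a Sylow $p$-subgroup of $G$ and $\operatorname{char}K=p$, then $KG\mid KP$. Take $L=L'=KG$.

(c) Let $\operatorname{char}K\ne2$ and $E=K[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$. Let $g_i$ be the automorphism of $E$ negating $x_i$ alone, and put $R=E\rtimes\langle g_1,\dots,g_s\rangle$. The elements $x_ig_1\cdots g_{i-1}$ generate an exterior algebra $\Lambda$, and $R=\Lambda\rtimes\langle g_1,\dots,g_s\rangle$. By Maschke's argument, $R$ is a summand of $R\otimes_\Lambda R$. Also $E$ is an $E$-bimodule summand of $R$. Hence $E\mid\Lambda$.
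\end{exa}

\subsection{From Complexes to Subalgebras}
\begin{prop}\label{prop:sub}
Let $A$ and $D$ be self-injective, with $D$ local. If $A\mid D$, then some $M_N(A)$ has a Sylow subalgebra isomorphic to $D$.
\end{prop}
\begin{proof}
Let $X\in\bD^b(A,D)$ be perfect on each side, with a split epimorphism $X\otimes_DY\to A$. By adjunction, this map factors through the counit $X\otimes_DX^\vee\to A$, where $X^\vee=\mathrm R\!\Hom_A(X,A)$. So the counit splits. Note that $X^\vee$ is perfect over $A$.

Step 1: We pass to bimodules. Truncating a projective bimodule resolution of $X$ gives a triangle $P\to X\to M_0[n]$, where $P$ is perfect over $A\otimes D^\op$ and $M_0$ is a bimodule. Then $M_0$ has finite projective dimension on each side, so it is projective on each side.

The complex $P\otimes_DX^\vee$ is perfect over $A\otimes A^\op$, and $M_0\otimes_D-$ takes perfect complexes of bimodules to perfect complexes of bimodules. By (P3), $X^\vee[n]$ is isomorphic to a bimodule $M_0'$ modulo perfect complexes. Hence $A$ is a summand of $M_0\otimes_DM_0'$ in the stable category. In other words, for some $s$, it is a bimodule summand of $(M_0\otimes_DM_0')\oplus(A\otimes A)^s$.

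Step 2: We make the bimodule free. Choose a projective left $A$-module $Q$ such that $A^{s+1}$ is a summand of $Q$ and $M_0\oplus Q$ is free. Set
\[
M=M_0^{\oplus\dim D}\oplus(Q\otimes D).
\]
Then $M\cong A^N$ as a left module, and $M$ is a nonzero free right $D$-module. Moreover, $A$ is a summand of $M\otimes_D(M_0'\oplus(D\otimes A))$. As before, the counit $M\otimes_DM^\vee\to A$ splits, where $M^\vee=\Hom_A(M,A)$.

Step 3: The right action embeds $D$ in $A'=\End_A(M)^\op\cong M_N(A)$, and $A'\cong M^\vee\otimes_AM$. As a right $D$-module, $A'\cong M^N$ is free. As a left $D$-module, $A'\cong(M^\vee)^N$. Since $A$ is self-injective, $M^\vee$ is a summand of a sum of copies of $\Hom_K(M,K)$. It is therefore injective over $D$, and hence free. Finally, applying $M^\vee\otimes_A-\otimes_AM$ to the split counit gives the multiplication $A'\otimes_DA'\to A'$, which therefore splits.
\end{proof}

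\subsection{Achieving Perfectness on Both Sides}
\begin{prop}\label{prop:two}
Suppose that $A$ has a parameter system of length $c$, and that $A\preceq B$. Let $E=K[x]/(x^n)$ with $n\ge2$. Then $A\mid B\otimes E^{\otimes c}$.
\end{prop}
\begin{proof}
Let $t\in\Ext^2_E(K,K)$ be the periodicity class. Then $\Ext_E^*(K,K)$ is free of rank two over $K[t]$, and $t$ induces isomorphisms $\operatorname{Tor}^E_{j+2}(K,K)\to\operatorname{Tor}^E_j(K,K)$. For $\zeta\in\HH^{2d}(A)$ with $d>0$, define
\[
X_\zeta=\cone\big(\zeta\otimes1-1\otimes t^d:A\otimes K\to(A\otimes K)[2d]\big)\in\bD^b(A,A\otimes E).
\]
It has three properties.

(i) \emph{On forgetting the action of $E$, it becomes $\cone(\zeta)$.} Indeed, $t$ becomes zero.

(ii) \emph{If $Z\in\bD^b(A,C)$ is perfect over $C$, then $X_\zeta\otimes_AZ$ is perfect over $C\otimes E$.} Forget the left action of $A$. Then $X_\zeta\otimes_AZ$ is the cone of $\theta\otimes1-1\otimes t^d$ on $Z\otimes K$, where $\theta:Z\to Z[2d]$. This map induces an endomorphism of
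\[
\Ext^*_C(Z,C/\rad C)\otimes\Ext^*_E(K,K).
\]
The first factor is finite dimensional, and $\theta$ is nilpotent on it. So we have an endomorphism of a free $K[t]$-module of finite rank whose determinant is nonzero. Its kernel is zero and its cokernel is finite dimensional, which proves (ii).

(iii) \emph{$A[1]$ is a summand of $X_\zeta\otimes_EK$ in $\bD(A,A)$.} This complex is the cone of a map
\[
\bigoplus_{j\ge0}A[j]\longrightarrow\bigoplus_{j\ge0}A[j+2d].
\]
Since $\zeta$ is zero on cohomology, the restriction to $\bigoplus_{j\ge2d}A[j]$ is a quasi-isomorphism. Hence the cone is $\bigoplus_{0\le j<2d}A[j+1]$.

Now let $L,L'$ realize $A\preceq B$, and let $\zeta_1,\dots,\zeta_c$ be the parameter system. Using a separate copy of $E$ for each factor, put
\[
X=X_{\zeta_1}\otimes_A\cdots\otimes_AX_{\zeta_c}\otimes_AL\in\bD^b(A,B\otimes E^{\otimes c}).
\]
It is perfect over $A$ by (i), and over $B\otimes E^{\otimes c}$ by (ii). By (iii), the complex $X\otimes_{B\otimes E^{\otimes c}}(L'\otimes K)[-c]$ has $L\otimes_BL'$ as a summand, and hence $A$ as well.
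\end{proof}

\section{Unitriangular Matrices}\label{sec:uni}

\subsection{}
In this section the ground field is any perfect field. Let $\Gamma$ be an algebra of global dimension at most $m$, with $m\geq1$. Let $\fn$ be the Lie algebra of strictly upper triangular matrices over $\Gamma$, with rows and columns indexed by $0,\dots,m$. The row vectors $V=\Gamma^{m+1}$ form a $(\Gamma,\cU(\fn))$-bimodule, and the column vectors $V'$ form a $(\cU(\fn),\Gamma)$-bimodule.

\begin{lem}\label{lem:CE}
$\Gamma$ is a direct summand of $V\otimes^{\mathbf L}_{\cU(\fn)}V'$ in $\bD(\Gamma,\Gamma)$.
\end{lem}
\begin{proof}
The derived tensor product is the Chevalley--Eilenberg complex $V\otimes\Lambda^\bullet\fn\otimes V'$. Grade it by $\ZZ^{m+1}$ as follows. The $i$th coordinate of $V$ has degree $-\epsilon_i$, the $(i,j)$ entry of $\fn$ has degree $\epsilon_i-\epsilon_j$, and the $j$th coordinate of $V'$ has degree $\epsilon_j$. The part $C$ of degree zero is a direct summand.

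Positive roots with sum $\epsilon_i-\epsilon_j$ must form a chain from $i$ to $j$. Therefore
\[
C_s=\bigoplus_{0\le i_0<\dots<i_s\le m}\Gamma^{\otimes(s+2)}.
\]
The differential is $\sum_{l=0}^s(-1)^l\partial_l$, where $\partial_l$ deletes $i_l$ and replaces $a_l\otimes a_{l+1}$ by $a_la_{l+1}$ in $a_0\otimes\dots\otimes a_{s+1}$. Here $\partial_0$ comes from the action on $V$, $\partial_s$ from the action on $V'$, and the other terms from the bracket.

Augment $C$ by the multiplication $C_0\to\Gamma$. The result is the $(m+1)$-fold tensor power over $\Gamma$ of the complex $[\Gamma\otimes\Gamma\to\Gamma]$. This two-term complex is quasi-isomorphic to $\Omega[1]$, where $\Omega$ is the kernel of multiplication, and all bimodules involved are projective on each side. We obtain a triangle
\[
C\longrightarrow\Gamma\longrightarrow\Omega^{\otimes_\Gamma(m+1)}[m+1].
\]
The second map is zero by (P4), so the first one splits.
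\end{proof}

\begin{prop}\label{prop:univ}
Let $A$ be any algebra.
\begin{itemize}
\item[(a)] $A\preceq D$ for some local symmetric algebra $D$.
\item[(b)] In characteristic $p$, one has $A\preceq u(\fn)$ for some $p$-nilpotent restricted Lie algebra $\fn$.
\end{itemize}
\end{prop}
\begin{proof}
By (P4) and Example~\ref{ex:dom}(a), we may replace $A$ by $\Gamma$. Suppose $\cU(\fn)\to D$ is a homomorphism to a finite dimensional algebra, and that $V'$ extends to a $(D,\Gamma)$-bimodule. Let $L=V\otimes\Lambda^\bullet\fn\otimes D$ be the Chevalley--Eilenberg complex with coefficients in $D$. It is a bounded complex of $(\Gamma,D)$-bimodules that are free over $D$, and $L\otimes_DV'=V\otimes\Lambda^\bullet\fn\otimes V'$. Hence $\Gamma\preceq D$ by Lemma~\ref{lem:CE}.

For (a), let $D_0\subseteq M_{m+1}(\Gamma)$ be the local algebra spanned by $1$ and $\fn$. Let $D=D_0\ltimes D_0^*$ be its trivial extension, acting on $V'$ through the projection to $D_0$. For (b), give $\fn$ the $p$th power map of matrices and take $D=u(\fn)$.
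\end{proof}

\subsection{Nilmanifolds}
Over $\QQ$ the Lie algebra can be replaced by a finite simplicial complex.

\begin{prop}\label{prop:Q}
Every $\QQ$-algebra $A$ satisfies $A\preceq\QQ[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$ for some $s$.
\end{prop}
\begin{proof}
Again we may replace $A$ by $\Gamma$. Choose a $\ZZ$-order in $\Gamma$, and let $G$ be the group of upper unitriangular matrices over it. This is a cocompact lattice in the nilpotent Lie group $1+\fn\otimes\RR$, and its rational Malcev Lie algebra is $\fn$.

The completions of $\QQ G$ and $\cU(\fn)$ at their augmentation ideals are identified by $g\mapsto\exp(\log g)$, and the common completion $\widehat\cU$ is flat over both algebras \cite{Pi78}. The modules $V$ and $V'$ are killed by a power of the augmentation ideal. Hence
\[
V\otimes^{\mathbf L}_{\QQ G}V'\cong V\otimes^{\mathbf L}_{\widehat\cU}V'\cong V\otimes^{\mathbf L}_{\cU(\fn)}V'\quad\text{in }\bD(\Gamma,\Gamma).
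\]
Triangulate the compact nilmanifold $\Sigma$ of $G$, with vertices $1,\dots,s$. Let $\mathcal L$ and $\mathcal L'$ be the local systems on $\Sigma$ given by $V$ and $V'$. Since $\Sigma$ is a classifying space for $G$, Lemma~\ref{lem:CE} shows that $\Gamma$ is a summand of the chain complex of $\Sigma$ with coefficients in $\mathcal L\otimes\mathcal L'$.

For a nonempty simplex $\sigma$, let $\mathcal L_\sigma$ and $\mathcal L'_\sigma$ be the spaces of sections over the closed simplex. Restriction to a nonempty face is an isomorphism. Put $\widetilde V=\bigoplus_\sigma\mathcal L_\sigma$ and $\widetilde V'=\bigoplus_\tau\mathcal L'_\tau$. Let $x_i$ act by the isomorphisms
\[
\mathcal L_\sigma\to\mathcal L_{\sigma\setminus\{i\}}\quad(i\in\sigma),\qquad
\mathcal L'_\tau\to\mathcal L'_{\tau\cup\{i\}}\quad(i\notin\tau)
\]
whenever the target is indexed by a nonempty simplex, and by zero in all other cases. These operators commute, square to zero, and commute with $\Gamma$. So they define actions of $E=\QQ[x_1,\dots,x_s]/(x_i^2)$.

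Let $L=\widetilde V\otimes\Lambda^\bullet(\QQ^s)\otimes E$ be the Koszul complex on the operators $x_i\otimes1-1\otimes x_i$. It is bounded and free over $E$. Grade $L\otimes_E\widetilde V'$ by $\ZZ^s$, placing $\mathcal L_\sigma$ in degree $-\sum_{i\in\sigma}\epsilon_i$, $\mathcal L'_\tau$ in degree $\sum_{i\in\tau}\epsilon_i$, and the $i$th Koszul generator in degree $\epsilon_i$.

The part of degree zero has one term $\mathcal L_\sigma\otimes\mathcal L'_\tau$ for each pair $\emptyset\ne\tau\subseteq\sigma$, in homological degree $|\sigma\setminus\tau|$. Its differential is
\[
[\tau,\sigma]\longmapsto\sum_{i\in\sigma\setminus\tau}\pm\big([\tau,\sigma\setminus\{i\}]-[\tau\cup\{i\},\sigma]\big).
\]
This is the cellular chain complex of the standard cubical subdivision of $\Sigma$, with coefficients in $\mathcal L\otimes\mathcal L'$. Thus $\Gamma$ is a summand of $L\otimes_E\widetilde V'$.
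\end{proof}

\section{The Structure Theorems}\label{sec:proofs}

\subsection{Existence}
\begin{prop}\label{prop:exist}
Let $A$ be a self-injective algebra with a parameter system. Then some $M_N(A)$ has a Sylow subalgebra. In characteristic $p$ it can be taken to be $u(\fg)$ with $\fg$ $p$-nilpotent. In characteristic zero, if $A$ is defined over $\Qb$, it can be taken to be an exterior algebra.
\end{prop}
\begin{proof}
The first assertion follows from Propositions~\ref{prop:univ}(a), \ref{prop:two} and~\ref{prop:sub}.

In characteristic $p$, use Proposition~\ref{prop:univ}(b) and take $E=K[x]/(x^p)$. Then $u(\fn)\otimes E^{\otimes c}=u(\fn\oplus K^c)$, where $K^c$ is abelian with zero $p$-map. This algebra is local and self-injective, so Proposition~\ref{prop:sub} applies.

If $A$ is defined over $\Qb$, then $A=A_0\otimes_FK$ for a number field $F$. So $A$ is a direct factor of $A_0\otimes_\QQ K$. By Proposition~\ref{prop:Q} and Example~\ref{ex:dom}(a), we have $A\preceq E^{\otimes s}$ with $E=K[x]/(x^2)$. Proposition~\ref{prop:two} gives $A\mid E^{\otimes(s+c)}$. Now apply Example~\ref{ex:dom}(c) and Proposition~\ref{prop:sub}.
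\end{proof}

\subsection{Proof of Theorems~\ref{thm:p} and~\ref{thm:0}}
The existence statements follow from Lemma~\ref{lem:param} and Proposition~\ref{prop:exist}. Conversely, suppose $A'=M_N(A)$ has a Sylow subalgebra $D$ that is a restricted enveloping algebra or an exterior algebra. By (P1) and (P2), $A'$ satisfies (Fg), and hence so does $A$.

It remains to show that $A$ is defined over $\Qb$ when $\operatorname{char}K=0$ and $D$ is an exterior algebra. Extend the monomial basis of $D$ to a basis of $A'$. Let $n=\dim A'$, and let $\mu\in K^{n^3}$ be the tensor of structure constants.

Step 1: Let $\delta$ be a derivation of $K$. Differentiating associativity shows that $\delta(\mu)$ is a Hochschild $2$-cocycle. It vanishes on $D\otimes D$, because $D$ has integer structure constants. Since $A'$ is free over $D$ on each side, the restriction map in Hochschild cohomology is
\[
\Ext^2_{A'\otimes A'^\op}(A',A')\longrightarrow\Ext^2_{A'\otimes A'^\op}(A'\otimes_DA',A')=\HH^2(D,A').
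\]
This is injective, as the multiplication splits. So $\delta(\mu)$ is a coboundary. Equivalently, it is tangent at $\mu$ to the $\mathrm{GL}_n$-orbit $O$ of $\mu$.

Step 2: Let $Z$ be the smallest $\Qb$-subvariety of affine space containing $\mu$, so that $\mu$ is a generic point of $Z$. Every $\Qb$-linear derivation $\Qb[Z]\to K$ extends to $K$. Hence every vector in $T_\mu Z$ has the form $\delta(\mu)$, and $T_\mu Z\subseteq T_\mu O$.

Therefore the differential of the action map $\mathrm{GL}_n\times Z\to K^{n^3}$ has rank $\dim O$ at $(1,\mu)$. By equivariance and the genericity of $\mu$, this is its generic rank. In characteristic zero, the closure of the image therefore has dimension $\dim O$. This closure is irreducible, is defined over $\Qb$, and contains $O$. So $O$ is dense and open in it, and contains a $\Qb$-point.

Thus $A'=A_0'\otimes_{\Qb}K$ for some $\Qb$-algebra $A_0'$. Every idempotent of $A'$ is conjugate to one in $A_0'$, and $A\cong fA'f$ for an idempotent $f$. Hence $A$ is defined over $\Qb$. \qed

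\section{Hecke Algebras}\label{sec:Hecke}

\subsection{A Sheaf on $\fh/W$}
Let $(W,S)$ be a finite Coxeter system of rank $r$. The parameters $q_s\in K^\times$ are constant on conjugacy classes, and the quadratic relations of $\cH$ are $(T_s+1)(T_s-q_s)=0$. We refer to \cite{GP00} for the following facts. The form $\tau(T_w)=\delta_{w,1}$ is symmetrizing, with dual basis $T_w^\vee\in K^\times T_{w^{-1}}$. For $J\subseteq S$, the algebra $\cH$ is free over $\cH_J$, and $\tau$ restricts to the corresponding form on $\cH_J$. The Artin group $\mathbf B_J$ maps to $\cH_J^\times$, and its image spans $\cH_J$.

Let $M$ be a projective $\cH_J$-module. Under conjugation by $\mathbf B_J$, the space $\End_K(M)$ has invariants $\End_{\cH_J}(M)$ and coinvariants $M^*\otimes_{\cH_J}M$. As for any projective module over a symmetric algebra, there is a norm isomorphism
\[
\Nm_J:M^*\otimes_{\cH_J}M\xrightarrow{\ \sim\ }\End_{\cH_J}(M),\qquad f\mapsto\sum_{w\in W_J}T_wfT_w^\vee.
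\]
It does not depend on the choice of dual bases.

Let $\fh$ be the complexified reflection representation, and put $Y=Y_W=\fh/W$. The regular locus $Y^\circ$ has fundamental group $\mathbf B_S$ \cite{Br71}. Stratify $Y$ by the conjugacy class of the stabilizer. Every stratum is connected and contains a point of the closed real chamber. If this point has stabilizer $W_J$, we say that it and its stratum have \emph{type $J$}. Near such a point, $Y$ is isomorphic to $\mathbb C^{r-|J|}\times Y_{W_J}$, and the local fundamental group of $Y^\circ$ is $\mathbf B_J$.

For a projective $\cH$-module $M$, consider the local system on $Y^\circ$ given by conjugation on $\End_K(M)$. Let $\cF=\cF_W(M)$ be its underived direct image on $Y$. Near a point of type $J$, this sheaf is pulled back from $\cF_{W_J}(M)$, and its stalk there is $\End_{\cH_J}(M)$. Since $\cF$ is constant along rays,
\[
\mathrm R\Gamma(Y,\cF)=\End_\cH(M),\qquad \mathrm R\Gamma_{\{0\}}(Y,\cF)=\mathrm R\Gamma_c(Y,\cF).
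\]

\begin{lem}\label{lem:purity}
$H^i_c(Y,\cF)=0$ for $i\ne2r$, and $H^{2r}_c(Y,\cF)=M^*\otimes_\cH M$ canonically.
\end{lem}
\begin{proof}
See Appendix~\ref{sec:purity}.
\end{proof}

\subsection{Cycle Classes}
Let $Z_j\subseteq Y$ be the union of the strata of complex codimension at least $j$. Apply Lemma~\ref{lem:purity} to each $W_J$. It shows that the local cohomology of $\cF$ along a stratum of type $J$ is a local system in degree $2|J|$, with stalk $M^*\otimes_{\cH_J}M$. Hence $\mathrm R\underline\Gamma_{Z_j}\cF$ lies in degrees at least $2j$.

Let $\mathcal E_j$ be its cohomology sheaf in degree $2j$. Since $\mathrm R\underline\Gamma_{Z_{j+1}}\cF$ lies in degrees at least $2j+2$, the sheaf $\mathcal E_j$ is the direct image of its restriction to $Y\setminus Z_{j+1}$.

On a stratum of type $J$ with $|J|=j$, the map $\Nm_J^{-1}$ goes from the stalk of $\cF$ to the stalk of $\mathcal E_j$. Monodromy along the stratum acts on both stalks through conjugation by braids that normalize $\mathbf B_J$. Such a conjugation preserves $\cH_J$ and $\tau$, so it commutes with $\Nm_J$. We obtain a map $\cF\to\mathcal E_j$ over $Y\setminus Z_{j+1}$, and it extends uniquely to $Y$. Let $\gamma_j$ be the composite
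\[
\gamma_j:\cF\longrightarrow\mathcal E_j\longrightarrow\mathrm R\underline\Gamma_{Z_j}\cF[2j]\longrightarrow\cF[2j].
\]

Now take $M=\cH$. Right multiplication on $M$ makes these into morphisms of complexes of sheaves of $\cH$-bimodules, and $\mathrm R\Gamma(Y,\cF)=\cH$. Define
\[
\zeta_j^W=\mathrm R\Gamma(\gamma_j)\in\HH^{2j}(\cH)\qquad(j\ge1).
\]
In particular, $\zeta_j^W=0$ for $j>r$.

\begin{prop}\label{prop:cycle}
The sequence $\zeta_r^W,\dots,\zeta_1^W$ is a parameter system for $\cH$.
\end{prop}
\begin{proof}
Step 1: The classes are compatible with restriction. Regard $M=\cH$ as an $(\cH_J,\cH)$-bimodule, and put $M^\vee=\Hom_{\cH_J}(M,\cH_J)$. Then
\[
\cF_{W_J}(M)=M^\vee\otimes_{\cH_J}\cF_{W_J}(\cH_J)\otimes_{\cH_J}M,
\]
compatibly with the norm maps. The construction of $\gamma_j$ is local on $Y$. So its stalk at a point of type $J$ is $M^\vee\otimes\zeta_j^{W_J}\otimes M$.

The map from global sections to this stalk is the unit $\eta:\cH\to M^\vee\otimes_{\cH_J}M$. Thus $\eta\circ\zeta_j^W=(M^\vee\otimes\zeta_j^{W_J}\otimes M)\circ\eta$. By adjunction, $M\otimes_\cH\zeta_j^W=\zeta_j^{W_J}\otimes_{\cH_J}M$ in $\bD(\cH_J,\cH)$. Consequently, for $U\in\bD^b(\cH)$,
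\begin{equation}\label{eq:res}
\big(\cone(\zeta_j^W)\otimes_\cH U\big)\big|_{\cH_J}\cong\cone(\zeta_j^{W_J})\otimes_{\cH_J}U|_{\cH_J}.
\end{equation}

Step 2: We describe the cone of the top class. The class $\zeta_r^W$ is the isomorphism $\Nm_S^{-1}$ followed by the natural map $\mathrm R\Gamma_{\{0\}}(Y,\cF)[2r]\to\mathrm R\Gamma(Y,\cF)[2r]$. Its cone is therefore $\mathrm R\Gamma(Y\setminus\{0\},\cF)[2r]$.

Triangulate the link of $0$ compatibly with the strata. This represents the cone by a bounded complex whose terms are finite sums of bimodules $\Hom_{\cH_J}(\cH,\cH)$ with $J\ne S$. Tensoring such a bimodule with $U$ gives the coinduction of $U|_{\cH_J}$, and coinduction preserves perfect complexes. So $\cone(\zeta_r^W)\otimes_\cH U$ is perfect whenever $U|_{\cH_J}$ is perfect for all $J\neq S$.

Step 3: We use induction on $r$, the case $r=0$ being trivial. Put
\[
U'=\cone(\zeta^W_{r-1})\otimes_\cH\cdots\otimes_\cH\cone(\zeta_1^W)\otimes_\cH U,
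\]
and let $J\ne S$. By \eqref{eq:res} and the induction hypothesis, the innermost $|J|$ cones already give a perfect complex over $\cH_J$. The remaining cones preserve perfectness. So $U'|_{\cH_J}$ is perfect, and Step 2 applies to $U'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hecke}}
Existence of $D$ and parts (a) and (b) follow from Propositions~\ref{prop:cycle} and~\ref{prop:exist}.

For (c), let $G$ be the Chevalley group over $\FF_\ell$. Since $\ell\not\equiv0,1\pmod p$, a Borel subgroup $B$ has order prime to $p$. By Iwahori's theorem \cite[\S8.4]{GP00}, $\cH\cong fKGf$ with $f=|B|^{-1}\sum_{b\in B}b$. Example~\ref{ex:dom} gives $\cH\preceq KG\preceq KP$. Apply Proposition~\ref{prop:two} with $c=r$ and $E=K[x]/(x^p)\cong KC_p$, and then Proposition~\ref{prop:sub}.

For $W=\Sigma_n$, use $G=\mathrm{GL}_n(\FF_\ell)$. By Dirichlet's theorem we may choose $\ell$ with $\ell^e\not\equiv1\pmod{p^2}$. Since $p$ is odd, the Sylow $p$-subgroups of $G$ are then isomorphic to those of $C_p\wr\Sigma_{\lfloor n/e\rfloor}$ \cite{We55}. \qed

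\begin{rmk}
For $\cH_q(\Sigma_n)$ one can take $\Gamma$ in Section~\ref{sec:uni} to be the $q$-Schur algebra $S_q(n,n)$, with $f$ the idempotent of the Schur functor. The Lie algebra in Theorem~\ref{thm:Hecke}(a) then consists of strictly upper triangular matrices over $S_q(n,n)$, plus an abelian summand of dimension $n-1$.
\end{rmk}

\subsection{Matrices Are Necessary}
\begin{prop}\label{prop:nogo}
Let $q\in K^\times$ have finite order $e>1$. If $\cH_q(\Sigma_n)$ is free as a left module over a local subalgebra $D$, then $\dim D$ divides a power of $e$. In particular, in characteristic $p$, the algebra $D$ is not of the form $u(\fg)$ with $\fg\neq0$, nor of the form $B\wr P$ with $P$ a nontrivial $p$-group.
\end{prop}
\begin{proof}
The Cartan determinant of $\cH_q(\Sigma_n)$ is a power $e^a$ \cite{BK02}. So $e^a$ times the class of the trivial module is an integer combination of classes of projective modules. Each of these is free over $D$, and hence $\dim D$ divides $e^a$. In characteristic $p$, the order $e$ is prime to $p$.
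\end{proof}

\section{Applications}\label{sec:app}

\subsection{Rank Varieties}
Suppose that $M_N(A)$ has a Sylow subalgebra $D$, where either $D=u(\fg)$ and $n=p$, or $D=\Lambda(\fg)$ in characteristic zero and $n=2$. For an $A$-module $U$, the space $U^N$ is a $D$-module. Define
\[
\mathcal V(U)=\{0\}\cup\{x\in\fg\mid x^n=0\text{ in }D,\text{ and }U^N\text{ is not free over }K[x]/(x^n)\}.
\]

\begin{cor}\label{cor:rank}
The set $\mathcal V(U)$ is a closed cone whose dimension is the complexity of $U$. In particular, $U$ is projective if and only if $\mathcal V(U)=\{0\}$. This applies to every self-injective algebra satisfying \textup{(Fg)} in characteristic $p$ or over $\Qb$, and to every Hecke algebra of a finite Coxeter group at roots of unity.
\end{cor}
\begin{proof}
Restriction and induction between $D$ and $M_N(A)$ are exact and preserve projectives. By separability, $U^N$ is a summand of $M_N(A)\otimes_DU^N$. So $U$ has the same complexity as the $D$-module $U^N$. For $D$-modules the assertion is known; see \cite{FP86,SFB97} for $u(\fg)$, and \cite{BEH07,BE09} for exterior algebras.
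\end{proof}

\subsection{Quantum Wreath Products}
\begin{cor}
Let $A=B\wr\cH(d)$ be a quantum wreath product satisfying the basis theorem of \cite{LNX}. Assume that $\sigma$ is the flip, $\rho=0$, and the quadratic relations are $H_i^2=R_i$ with $R$ invertible. Assume also that $d!\in K^\times$. If $D$ is a Sylow subalgebra of $M_N(B)$, then $D^{\otimes d}$ is a Sylow subalgebra of $M_{N^d}(A)$.

In particular, the Hu algebra $\mathcal A(m)$ has a Sylow subalgebra up to matrices whenever $\prod_{i=0}^{2m-1}(1+q^i)\ne0$.
\end{cor}
\begin{proof}
The hypotheses make $A$ a crossed product of $B^{\otimes d}$ by $\Sigma_d$, with units $H_w$. It is free over $B^{\otimes d}$, with separability element $\frac1{d!}\sum_wH_w\otimes H_w^{-1}$. Freeness and separability are transitive, and they are preserved by tensor products.

The Hu algebra is $\cH_q(\Sigma_m)\wr\cH(2)$ with parameters of this form \cite[\S4.1]{LNX}. The factor $i=0$ of the product ensures that $2\in K^\times$. So Theorem~\ref{thm:Hecke} gives the last assertion.
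\end{proof}

\appendix
\section{Calculations for the Sheaf $\cF$}\label{sec:purity}

\subsection{Two Observations}
The sheaf $\cF_W(M)$ is a summand of a sum of copies of $\cF_W(\cH)$. For the vanishing in Lemma~\ref{lem:purity}, we may therefore take $M=\cH$.

Identify $Q=\End_K(\cH)$ with $\cH\otimes\cH$ by $(a\otimes b)(h)=\tau(ha)b$. A braid $\beta$ then acts by $a\otimes b\mapsto a\beta^{-1}\otimes\beta b$. Filter $Q$ by the length of $x$ in $T_x\otimes\cH$, and let $\mathcal R(x)$ be the right descent set of $x$. Say that a subspace $Q'\subseteq Q$ has \emph{shape $J$} if
\[
\gr Q'=\bigoplus_{J\subseteq\mathcal R(x)}T_x\otimes\cH.
\]
Such a subspace has dimension $n_J=|W|^2/|W_J|$.

(O1) Let $\phi(a\otimes b)=\sum_{w\in W_J}aa_w\otimes b_wb$, where each $a_w$ is a combination of elements $T_y\in\cH_J$ with $\ell(y)\le\ell(w)$. For the longest element $w_J$, assume that $T_{w_J}$ occurs in $a_{w_J}$ and that $b_{w_J}$ is invertible. \emph{If $\dim\phi(Q)\le n_J$, then $\phi(Q)$ has shape $J$.} Indeed, if $x$ is minimal in $xW_J$, then the leading terms of $\phi(T_x\otimes\cH)$ fill $T_{xw_J}\otimes\cH$. These already account for dimension $n_J$.

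(O2) Let $(Q_J)_{J\subseteq I}$ be subspaces such that $Q_J$ has shape $J$, and $Q_{J'}\subseteq Q_J$ whenever $J\subseteq J'$. Consider the complex of signed inclusions
\[
Q_I\longrightarrow\bigoplus_{|J|=|I|-1}Q_J\longrightarrow\cdots\longrightarrow\bigoplus_{|J|=1}Q_J\longrightarrow Q.
\]
\emph{It has cohomology only at the last term, of dimension $n_I$.} Indeed, the associated graded complex is the sum over $x\in W$ of $T_x\otimes\cH$ tensored with the augmented chain complex of the simplex on $\mathcal R(x)\cap I$. This is acyclic unless $\mathcal R(x)\cap I=\emptyset$.

\subsection{Proof of Lemma~\ref{lem:purity}}
Let $\fc\subseteq\fh_\RR$ be the open chamber. We use the convex set $\fc+i\fh_\RR$ as base point for $Y^\circ$. Taking imaginary parts gives a map $\pi:Y\to\fh_\RR/W=\overline\fc$.

Step 1: The fibres. Let $y\in\overline\fc$ have stabilizer $W_I$. The fibre of $\pi$ over $y$ is $\fh_\RR/W_I$, a closed chamber for $W_I$. It has one open face of dimension $r-|J|$ for each $J\subseteq I$. On this face, $\cF$ is constant with stalk $Q^J=\End_{\cH_J}(\cH)$, and the generization maps are the inclusions.

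The space $Q^J$ has dimension $n_J$, and it is the image of the norm $a\otimes b\mapsto\sum_{w\in W_J}aT_w^\vee\otimes T_wb$. By (O1), it has shape $J$. The compactly supported cohomology of the fibre is therefore computed by the complex in (O2), ending in degree $r$.

Hence $\mathrm R\pi_!\cF=\mathcal G[-r]$ for a sheaf $\mathcal G$ that is constant on the faces of $\overline\fc$. Its stalk on the face $I$ is $G_I=Q/\sum_{s\in I}Q^{\{s\}}$, which has dimension $n_I$.

Step 2: The generization map $G_I\to G_\emptyset=Q$. Represent a class in $G_I$ by $f\in Q$ times the top compactly supported class of a small ball around $x+iy$, where $x\in\fc$. Move $y$ to a nearby point $y'\in\fc$. In the fibre $\fh_\RR+iy'$, the ball splits into copies around the points $wx+iy'$ for $w\in W_I$. The copy indexed by $w$ has orientation $(-1)^{\ell(w)}$.

Transporting this copy back to $x+iy'$ multiplies $f$ by the braid $\beta_w$ represented by a generic segment from $wx+iy'$ to $x+iy'$. The real part of this segment crosses each wall at most once. So $\beta_w$ is a product of generators of $\mathbf B_I$ or their inverses along a reduced word of length $\ell(w)$.

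The generization map is thus induced by
\[
\phi_I=\sum_{w\in W_I}(-1)^{\ell(w)}\beta_w:Q\longrightarrow Q.
\]
This operator has the form required in (O1), and it factors through $G_I$. So its image $Q_I$ has shape $I$, and $G_I\to Q_I$ is an isomorphism. Since generization maps compose, $Q_{I'}\subseteq Q_I$ whenever $I\subseteq I'$.

Step 3: The base. By Step 2, $\mathrm R\Gamma_c(\overline\fc,\mathcal G)$ is the complex in (O2) for the family $(Q_I)_{I\subseteq S}$, ending in degree $r$. So it is concentrated in degree $r$, and $\mathrm R\Gamma_c(Y,\cF)$ is concentrated in degree $2r$.

Finally, let $M$ be any projective module. The complement of $Y^\circ$ has real dimension at most $2r-2$, so $H_c^{2r}(Y,\cF)=H_c^{2r}(Y^\circ,\cF)$. The complex orientation of the connected manifold $Y^\circ$ identifies this group with the coinvariants $M^*\otimes_\cH M$. \qed

\begin{thebibliography}{EHSST}
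\bibitem[Au71]{Au71} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.
\bibitem[BEH07]{BEH07} D.~Benson, K.~Erdmann and M.~Holloway, \emph{Rank varieties for a class of finite-dimensional local algebras}, J. Pure Appl. Algebra 211 (2007).
\bibitem[BEM10]{BEM10} D.~Benson, K.~Erdmann and A.~Mikaelian, \emph{Cohomology of Hecke algebras}, Homology Homotopy Appl. 12 (2010).
\bibitem[Be]{Be} P.~A.~Bergh, \emph{Separable equivalences, finitely generated cohomology and finite tensor categories}, arXiv:2109.10775.
\bibitem[BE09]{BE09} P.~A.~Bergh and K.~Erdmann, \emph{The Avrunin--Scott theorem for quantum complete intersections}, J. Algebra 322 (2009).
\bibitem[Br71]{Br71} E.~Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971).
\bibitem[BK02]{BK02} J.~Brundan and A.~Kleshchev, \emph{Cartan determinants and Shapovalov forms}, Math. Ann. 324 (2002).
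\bibitem[CK02]{CK02} J.~Chuang and R.~Kessar, \emph{Symmetric groups, wreath products, Morita equivalences, and Brou\'e's abelian defect group conjecture}, Bull. London Math. Soc. 34 (2002).
\bibitem[DD93]{DD93} R.~Dipper and J.~Du, \emph{Trivial and alternating source modules of Hecke algebras of type A}, Proc. London Math. Soc. 66 (1993).
\bibitem[EHSST]{EHSST} K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg and R.~Taillefer, \emph{Support varieties for selfinjective algebras}, K-Theory 33 (2004).
\bibitem[EK18]{EK18} A.~Evseev and A.~Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality}, Ann. of Math. 188 (2018).
\bibitem[FP86]{FP86} E.~Friedlander and B.~Parshall, \emph{Support varieties for restricted Lie algebras}, Invent. Math. 86 (1986).
\bibitem[FS97]{FS97} E.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).
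\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem[Ha89]{Ha89} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989.
\bibitem[KS]{KS} M.~Kapranov and V.~Schechtman, \emph{Parabolic induction and perverse sheaves on $\fh/W$}, arXiv:2006.04285.
\bibitem[LNX]{LNX} C.-J.~Lai, D.~K.~Nakano and Z.~Xiang, \emph{Quantum wreath products and Schur--Weyl duality I}, arXiv, April 2023.
\bibitem[Li11]{Li11} M.~Linckelmann, \emph{Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero}, Bull. London Math. Soc. 43 (2011).
\bibitem[LS05]{LS05} M.~Linckelmann and S.~Schroll, \emph{A two-sided $q$-analogue of the Coxeter complex}, J. Algebra 289 (2005).
\bibitem[LQ84]{LQ84} J.-L.~Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. 59 (1984).
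\bibitem[NX]{NX} D.~K.~Nakano and Z.~Xiang, \emph{Support varieties for Hecke algebras}, arXiv:1712.02755.
\bibitem[Or16]{Or16} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).
\bibitem[Pi78]{Pi78} P.~F.~Pickel, \emph{Rational cohomology of nilpotent groups and Lie algebras}, Comm. Algebra 6 (1978).
\bibitem[Ri89]{Ri89} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).
\bibitem[Ro08]{Ro08} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).
\bibitem[SS04]{SS04} N.~Snashall and \O.~Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. 88 (2004).
\bibitem[SFB97]{SFB97} A.~Suslin, E.~Friedlander and C.~Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. 10 (1997).
\bibitem[Ve59]{Ve59} B.~B.~Venkov, \emph{Cohomology algebras for some classifying spaces}, Dokl. Akad. Nauk SSSR 127 (1959).
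\bibitem[We55]{We55} A.~J.~Weir, \emph{Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$}, Proc. Amer. Math. Soc. 6 (1955).
\bibitem[Wh]{Wh} J.~R.~Whitley, \emph{Vertices for Iwahori--Hecke algebras and the Dipper--Du conjecture}, arXiv:1802.01406.
\end{thebibliography}

\end{document}
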